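\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\BG}{\mathbb G}\newcommand{\BU}{\mathbb U}
\newcommand{\Fg}{\mathfrak g}\newcommand{\Fa}{\mathfrak a}\newcommand{\Fh}{\mathfrak h}
\newcommand{\Fn}{\mathfrak n}\newcommand{\Fu}{\mathfrak u}\newcommand{\Fc}{\mathfrak c}
\newcommand{\Fo}{\mathfrak o}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}\newcommand{\CW}{\mathcal W}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GU}{\mathrm{GU}}\newcommand{\GSp}{\mathrm{GSp}}\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\GSO}{\mathrm{GSO}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\GSpin}{\mathrm{GSpin}}\newcommand{\HSpin}{\mathrm{HSpin}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Ind}{\mathrm{Ind}}\newcommand{\Sym}{\mathrm{Sym}}
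\newcommand{\std}{\mathrm{std}}\newcommand{\vol}{\mathrm{vol}}\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Lie}{\mathrm{Lie}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The epsilon dichotomy for ten strongly tempered spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan and Zhang formulated an epsilon dichotomy conjecture for ten strongly tempered spherical varieties. Granting it for smaller models, they proved it for all tempered $L$-packets except the discrete packets with one element. We remove both restrictions. This gives the conjecture for all ten models and all tempered packets over every $p$-adic field, after one necessary sign correction for $E_7$. Like theirs, our result assumes the local Langlands conjecture and certain multiplicity formulas.
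\end{abstract}
\maketitle

\section{Introduction and main results}

Let $F$ be a $p$-adic field, $G$ a connected reductive group over $F$, $H$ a spherical subgroup and $\xi$ a character of $H(F)$. An irreducible representation $\pi$ of $G(F)$ is called distinguished if
$$m(\pi)=\dim\Hom_{H(F)}(\pi,\xi)$$
is nonzero. For the Gan--Gross--Prasad models, every tempered Vogan $L$-packet has exactly one distinguished member, and root numbers say which one it is (\cite{GGP}, \cite{Wal}). Wan and Zhang studied ten further models with the first property in \cite{WZ2}. They conjectured in \cite{WZ} that these models also have the second.

The method of \cite{WZ} is to follow the multiplicity formula through parabolic induction and endoscopy. It cannot reach a discrete packet with one element. Since such packets occur on Levi subgroups and endoscopic groups, the remaining cases also depend on the conjecture for smaller models. For $\GL_6$ there are partial results in \cite{Wan}, \cite{BW} and \cite{Wang}. Ge \cite{Ge} has recently proved the bound $m(\pi)\le1$ for Models 6--10 below. In this paper we treat all tempered packets, with no condition on $p$, on the depth or on the central character.

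\subsection{The conjectures and main results}
Here are the models. In each case $\rho_X$ is a symplectic representation of the $L$-group of $G/Z_{G,H}$, where $Z_{G,H}=Z_G\cap H$.
\begin{center}\small
\begin{tabular}{|c|c|c|c|}\hline
 &$G$&$H$&$\rho_X$\\\hline
1&$\GL_4\times\GL_2$&$\GL_2\times\GL_2$&$(\wedge^2\otimes\std_2)\oplus\std_4\oplus\std_4^\vee$\\
2&$\GU_4\times\GU_2$&$(\GU_2\times\GU_2)^0$&$(\wedge^2\otimes\std_2)\oplus\std_4\oplus\std_4^\vee$\\
3&$\GSp_6\times\GSp_4$&$(\GSp_4\times\GSp_2)^0$&$\Spin_7\otimes\Spin_5$\\
4&$\GL_6$&$\GL_2\ltimes U$&$\wedge^3$\\
5&$\GU_6$&$\GU_2\ltimes U$&$\wedge^3$\\
6&$\GSp_{10}$&$\GL_2\ltimes U$&$\Spin_{11}$\\
7&$\GSp_6\times\GL_2$&$\GL_2\ltimes U$&$\Spin_7\otimes\std_2$\\
8&$\GSO_8\times\GL_2$&$\GL_2\ltimes U$&$\HSpin_8\otimes\std_2$\\
9&$\GSO_{12}$&$\GL_2\ltimes U$&$\HSpin_{12}$\\
10&$E_7$&$\PGL_2\ltimes U$&$\omega_7$\\\hline
\end{tabular}\\[3pt]Table 1
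\end{center}

Let $\phi$ be a tempered parameter of $G/Z_{G,H}$ with component group $S_\phi$. Lift $s\in S_\phi$ to an elliptic element $s'$ of the centralizer of $\phi$. Then $\omega_{\phi,H}(s)$ is the root number of the $(-1)$-eigenspace of $s'$ in $\rho_X\circ\phi$. The allowed lifts, and the extra signs for Models 2 and 5, are given in \cite[\S2.5]{WZ}.

\begin{conj}[{\cite[Conjecture 1.4]{WZ}}]\label{full}
The function $\omega_{\phi,H}$ is a well defined character of $S_\phi$, and it corresponds to the distinguished member of $\Pi_\phi$.
\end{conj}

\begin{conj}[{\cite[Conjectures 1.6 and 5.1]{WZ}}]\label{weak}
The values of $\omega_{\phi,H}$ on the center of the $L$-group give the pure inner form carrying the distinguished member. Outside the unitary cases, this means that it lies in $\Pi_\phi(G)$ if and only if $\epsilon(\frac12,\rho_X\circ\phi)=1$.
\end{conj}

We make three assumptions. They concern the groups $G$ of Table 1 and of Table 2 below, the groups $\GSpin_8$ and $\GSpin_9$, and their Levi subgroups and endoscopic groups.
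\begin{itemize}
\item[(H1)] The local Langlands conjecture holds in the form of \cite[\S2.3]{WZ}. It has the usual compatibilities with parabolic induction, twists, central characters, homomorphisms with central kernel and normal image, and the similitude theta lift from $\GSp_{2n}$ to $\GSO_{2n+2}$.
\item[(H2)] For generic tempered representations it preserves the Langlands--Shahidi $\gamma$-factors.
\item[(H3)] The multiplicity formula holds for the models of Tables 1 and 2, for the smaller models of \cite{WZ}, and for the Gan--Gross--Prasad models of $\GSpin_9\times\GSpin_8$ and $\GSpin_8\times\GSpin_5$.
\end{itemize}

\begin{thm}\label{main}
Assume (H1)--(H3). Conjecture \ref{weak} holds for all ten models and every tempered $L$-packet.
\end{thm}

\begin{thm}\label{main2}
Assume (H1)--(H3). Conjecture \ref{full} holds for every tempered $L$-packet of Models 1--9. It holds for every tempered $L$-packet of Model 10 after the following correction. When the endoscopic group $G'$ attached to $s'$ has type $A_3\times A_3\times A_1$, multiply $\omega_{\phi,H}(s)$ by the value at $\alpha^\vee(-1)$ of the central character of $\Pi_\phi(G')$. Here $\alpha$ is the root of the factor $A_1$.
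\end{thm}

\begin{rmk}
A normalization such as (H2) cannot be avoided, because the character identities do not determine the parameter of a discrete packet with one element. We do not prove (H2); see \cite{DS} for progress on $\wedge^3$.

The multiplicity formulas for Models 1--9 are known \cite[Remark 1.12]{WZ}, and those for $E_7$ and the smaller models are assumed in \cite{WZ} as well. Beyond these, we use the other isogeny forms in Table 2 only for Model 10, and the two $\GSpin$ models only for Model 3. Nontempered packets are not considered here.
\end{rmk}

The proof realizes $G/Z_{G,H}$ in a Heisenberg parabolic subgroup of a larger group, where the root number becomes the sign of a Hermitian form. A subgroup $G_2$ makes this form positive on distinguished representations. A subgroup $F_4$ or $B_4$ makes it negative on a second family. An exact count of Plancherel measure shows that the two families leave nothing out.

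Several ingredients come from earlier work. Lapid and Rallis \cite{LR} related root numbers to the signs of intertwining operators. Pollack, Wan and Zydor \cite{PWZ} used the subgroup $G_2$ globally for $\GL_6$. The second family comes from the Rankin--Selberg integrals of \cite{Gi} and \cite{GR}, and from the two constituents of a degenerate principal series of $\GSp_6$. Those constituents appear in \cite{HK} for the triple product, and Wan and Zhang proposed using them for Conjecture \ref{weak} (see \cite{WZ3}). Turning an inclusion into an equality by counting goes back to Tunnell \cite{T}. Our test vectors are in the spirit of \cite{MW} and \cite{NV}.

\subsection{Organization of the paper}
Section \ref{s:pre} introduces the groups, and Section \ref{s:strategy} gives the strategy. Section \ref{s:forms} studies the Hermitian forms. Sections \ref{s:slices} and \ref{s:count} carry out the count. Section \ref{s:nine} treats all the models but the third, which is the subject of Section \ref{s:three}.

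\section{Preliminary}\label{s:pre}

\subsection{Notation}
Let $\Fo$, $\varpi$ and $q$ be the ring of integers, a uniformizer and the order of the residue field. Fix a character $\psi$ of $F$ of conductor $\Fo$. We often write $G$ for $G(F)$. We write $\mu$ for the Plancherel measure, $\Xi$ for Harish-Chandra's function, $D^G$ for the Weyl discriminant, and $c_\Theta$ for the regular germ of a quasi-character $\Theta$. If $\chi_\pi$ is the representation of $S_\phi$ attached to $\pi$, we put $\Theta_\phi=\sum_{\pi\in\Pi_\phi(G)}\dim(\chi_\pi)\Theta_\pi$.

Fix a nondegenerate invariant form $(\,,\,)$ on $\Fg$, and use the self-dual measure on $\Fg$ and the corresponding measure on $G$. The dual of a lattice $\Lambda$ is $\Lambda^\perp$. Let $\ch:\Fg\to\Fc$ be the Chevalley map. We identify $\Fc$ with $F^{\mathrm{rk}\,G}$ by homogeneous invariants, and write $\ch(tX)=t\cdot\ch(X)$. This dilation multiplies volumes by $|t|^b$, where $b$ is the dimension of a Borel subgroup. By Kostant's theorem we may normalize the Haar measure of $\Fc$ so that, at regular points, it is the quotient of the measure of $\Fg$ by the Liouville measure.

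\subsection{The groups}\label{s:groups}
Let $\BG$ be a quasi-split reductive group of one of the types in Table 2, whose center is an induced torus. Let $\theta$ be the highest root and $a=\theta^\vee$. Let $w$ be the usual Weyl element of the corresponding $\SL_2$. The cocharacter $a$ defines the Heisenberg parabolic subgroup $P=MN$, with $\Fn=\Fn_1\oplus\Fn_2$ and $\dim\Fn_2=1$. Until the end of Section \ref{s:nine} we put
$$G=M/a(\GL_1).$$
The element $w$ centralizes $\ker\theta\subset M$ and acts trivially on $G$, and $w^2=a(-1)$. We identify $\Fg$ with $\Lie(\ker\theta)$, which acts on the symplectic space $\Fn_1$. Let $\rho$ be the symplectic representation of ${}^LG$ on the analogue of $\Fn_1$ in the dual group.

\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}\hline
$\BG$&$G$&$\BG_+\times C_+$&$\BG_-\times C_-$&Models\\\hline
$D_n$ $(4\le n\le8)$, ${}^2D_5$&$D_{n-2}\times A_1$&$G_2\times B_{n-4}$&$B_4\times B_{n-5}$&1, 2 $(n=5)$, 8 $(n=6)$\\
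$E_6$, ${}^2E_6$&$A_5$&$G_2\times A_2$&$F_4$&4, 5\\
$E_7$&$D_6$&$G_2\times C_3$&$F_4\times A_1$&9\\
$E_8$&$E_7$&$G_2\times F_4$&$F_4\times G_2$&10\\\hline
\end{tabular}\\[3pt]Table 2
\end{center}

The table lists standard commuting pairs of subgroups of $\BG$; there is no $\BG_-$ in type $D_4$. The groups $\BG_\pm$ are split and simply connected, and they have the same highest root $\SL_2$ as $\BG$. In the split case we allow every isogeny form of $\BG$ in which they embed. In the two other cases we take the form for which $G$ is the group $G/Z_{G,H}$ of Model 2 or 5.

Fix a sign. Write $\BG'=\BG_\pm$ and $P'=M'N'=P\cap\BG'$, and let $H_\pm$ be the image of $M'$ in $G$. Let $(e,h,f)$ be a principal $\mathfrak{sl}_2$-triple of $\Lie(C_\pm)\subset\Fg$. The branching rules for these pairs show that $h$ has even eigenvalues on $\Lie(\BG)$, and that its centralizer in $\BG$ has type $D_4$, $D_5$ or $E_6$ when $\BG'=G_2$, $B_4$ or $F_4$. Let $L$ be the centralizer of $h$ in $G$. Decompose $\Fn_1=\Fn_1^{<0}\oplus\Fn_1^0\oplus\Fn_1^{>0}$ under $h$, and put $\Fn_1'=\Fn_1\cap\Lie(\BG')$. We obtain:
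\begin{equation}\label{data}
\begin{array}{c|c|c|c|c}
\BG'&L&H_\pm&\dim\Fn_1^0&\dim\Fn_1'\\\hline
G_2&3A_1&\PGL_2\text{ (diagonal)}&8&4\\
B_4&A_3\times A_1&(\GSp_4\times\GSp_2)^0/\GL_1&12&10\\
F_4&A_5&\PGSp_6&20&14
\end{array}
\end{equation}
Let $\BU\subset\BG$ and $U=U_\pm\subset G$ be the unipotent groups given by the positive eigenvalues of $h$. They carry the character $\xi(u)=\psi((f,\log u))$, which is fixed by $\BG'$.

Put $H=H_+U_+$. The triples $(G,H,\xi)$ are \emph{the models of Table 2}. They include Models 4, 5, 8, 9 and 10 modulo $Z_{G,H}$. For $n=5$ they include the models with subgroup $\GL_2\ltimes U$ or $\GU_2\ltimes U$ that are attached to Models 1 and 2 in \cite[\S\S4.2, 5.2]{WZ}. For $n=4$ we get the trilinear model. The multiplicity formula gives
\begin{equation}\label{mgeom}
\sum_{\pi\in\Pi_\phi(G)}\dim(\chi_\pi)m(\pi)=m_{geom}(\Theta_\phi)\in\{0,1\},
\end{equation}
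where
$$m_{geom}(\Theta)=c_\Theta(1)+\frac12\sum_T\int_TD^{H_+}(t)^{-1/2}D^G(t)^{1/2}c_\Theta(t)\,dt$$
and $T$ runs over the classes of elliptic tori of $H_+$. Put $\delta(\phi)=2m_{geom}(\Theta_\phi)-1$. For principal series the integrals vanish, so $\delta=1$.

\subsection{The epsilon factor}
Let $\phi_0$ be a tempered principal series parameter with the same central character as $\phi$. Put
$$\epsilon^\natural(\phi)=\epsilon(\tfrac12,\rho\circ\phi)\,\epsilon(\tfrac12,\rho\circ\phi_0).$$
Corollary \ref{signcor} will show that this does not depend on $\phi_0$. By a \emph{family} we mean the set of packets induced from the unitary unramified twists of one discrete packet of a Levi subgroup. Both $\delta$ and $\epsilon^\natural$ are constant on families, by continuity.

\subsection{Depth and Plancherel measure}
Let $E_r$ be the Bernstein projector onto depth at most $r$. For large $r$ the logarithm is an $r$-logarithm in the sense of \cite{BKV}. So \cite[\S\S1, 8]{BKV} gives the following for every $p$.

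\begin{prop}\label{bkv}
The union of the lattices $(\Fg_{x,0+})^\perp$, for $x$ in the building, is open, closed and stable; hence it is $\ch^{-1}(\Omega)$ for a compact open set $\Omega\subset\Fc$. For large integers $r$, the distribution $E_r$ is stable and is supported in $\bigcup_x\exp(\Fg_{x,r+})$. In exponential coordinates it is the Fourier transform of the characteristic function of $\ch^{-1}(\varpi^{-r}\cdot\Omega)$.
\end{prop}

\begin{lemma}\label{packets}
There is a measure $\nu$ on the tempered parameters such that $d\mu(\pi)=\dim(\chi_\pi)\,d\nu(\phi)$. For large $r$, the property of having depth at most $r$ is constant on almost every packet.
\end{lemma}

\begin{proof}
This is Shahidi's argument \cite[\S9]{Sh}. Let $z$ be the Dirac distribution or $E_r$. Both are stable elements of the Bernstein center. Let $\tau,\tau'$ belong to one discrete packet of a Levi subgroup $L_1$. Almost all unitary unramified twists of this packet induce irreducibly, with the same numbers $\dim\chi_\tau$.

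Let $\beta$ be a regular function on the unramified characters $\chi$ of $L_1$. Using the elliptic inner product, define a linear form on the elliptic characters of $L_1$ by
$$\Theta\mapsto\sum_\chi\beta(\chi)\Big(\frac{\langle\Theta,\tau\chi\rangle}{\dim\chi_\tau}-\frac{\langle\Theta,\tau'\chi\rangle}{\dim\chi_{\tau'}}\Big).$$
Symmetrize it under $W(G,L_1)$, and extend it by zero to the elliptic characters of the other classes of Levi subgroups. By the trace Paley--Wiener theorem it comes from a test function on $G$. Every $\Theta_\phi$ kills this function. The $\Theta_\phi$ span the stable tempered characters by (H1), so its stable orbital integrals vanish \cite[\S6]{Ar}. Hence $z$ kills it. As $\beta$ is arbitrary, the Plancherel formula shows that $z(\pi)\,d\mu(\pi)/\dim\chi_\pi$ is the same for the two series induced from $\tau\chi$ and $\tau'\chi$.
\end{proof}

\section{The strategy of the proof}\label{s:strategy}

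Most of the paper is devoted to the following statement.

\begin{thm}\label{heis}
For every model of Table 2 and every tempered $\phi$ we have $\delta(\phi)=\epsilon^\natural(\phi)$.
\end{thm}

In type $D_4$ this is Prasad's theorem \cite{P}, so we exclude that type in Sections \ref{s:forms}--\ref{s:count}.

Let $\Pi$ be a tempered unitary representation of $G$, possibly reducible. Let $I(\Pi,s)$ be the normalized smooth induction of $\Pi\otimes|\theta|^s$ from $P$ to $\BG$. For real $s>0$ put
\begin{equation}\label{form}
B_s(\Psi)=\int_{M\backslash\BG}\langle\Psi(wg),\Psi(g)\rangle\,dg,\qquad\Psi\in I(\Pi,s).
\end{equation}
This is the Hermitian form of the standard intertwining operator $M(s)$. It converges absolutely, because smooth matrix coefficients of $\Pi$ are $O(\Xi)$. We write $B=B_{1/2}$ and $I(\Pi)=I(\Pi,\frac12)$.

Let $\Phi_r$ be the set of tempered parameters of depth at most $r$. Let $\Phi_r^+$ be the subset where $\delta=1$. Let $\Phi_r^-$ be the subset where $B\le0$ on $I(\pi)$, for $\pi$ the generic member. We shall show that, up to null sets, $\Phi_r^-$ is the set where $\epsilon^\natural=-1$ and is disjoint from $\Phi_r^+$. The other half of the proof is the next proposition.

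\begin{prop}\label{count}
For large even $r$ we have $\nu(\Phi_r^+)+\nu(\Phi_r^-)\ge\nu(\Phi_r)$.
\end{prop}

There is no error term here. This is what allows the count to detect a single discrete packet.

\section{The Hermitian forms}\label{s:forms}

\subsection{The sign of the form}

\begin{lemma}\label{closed}
Suppose that $B\ge0$ on the sections with values in a dense invariant space of smooth vectors of $\Pi$. Then $B\ge0$ on $I(\pi)$ for every irreducible $\pi$ weakly contained in $\Pi$. The same holds for $B\le0$.
\end{lemma}

\begin{proof}
Let $K$ be a compact open subgroup of $\BG$. Evaluate $K$-fixed sections at representatives of $P\backslash\BG/K$. Then $B$ is given by a finite matrix of operators $\Pi(\varphi_{ij})$. The functions $\varphi_{ij}$ do not depend on $\Pi$, are bi-invariant under an open subgroup, and are integrable against $\Xi$. So they form a self-adjoint matrix over the reduced $C^*$-algebra of $G$. Its positivity passes to weakly contained representations.
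\end{proof}

\begin{prop}\label{sign}
There are a constant $\kappa$ and $z\in Z_G(F)$ such that, for almost every generic tempered $\pi$, the form $B$ on $I(\pi)$ is nonzero and semidefinite of sign $\kappa\,\omega_\pi(z)\,\epsilon(\frac12,\rho\circ\phi)$.
\end{prop}

\begin{proof}
Let $C(s)$ be the local coefficient defined with our $w$, so that $C(s)M(s)$ preserves the Whittaker functionals. Both $w$ and Shahidi's representative preserve a pinning of $M$, so they differ by a central element. By \cite[Theorem 3.5]{Sh} and (H2),
$$C(s)=\mathrm{const}\cdot\omega_\pi(z)\,\gamma(s,\rho\circ\phi,\psi)\,\gamma(2s,1,\psi).$$
Since $\rho\circ\phi$ is tempered and symplectic, both $\gamma(s,\rho\circ\phi,\psi)/\epsilon(\frac12,\rho\circ\phi)$ and $\gamma(2s,1,\psi)$ are finite and positive for $0<s<\frac12$. In this range the image of $M(s)$ is therefore generic. So $I(\pi,s)$ is irreducible (\cite{HM}, \cite{HO}) and $B_s$ is nondegenerate.

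Write $\pi$ as induced from a twist $\tau\chi$ of a discrete series. For almost all $\chi$, the stabilizer of $\tau\chi$ in the relative Weyl group of $\BG$ is $\{1,w\}$, because it fixes a hyperplane pointwise. The rank one Plancherel measure attached to $w$ vanishes at $s=0$: it contains the factor $\gamma(2s,1,\psi)$, and its other factors are finite there. Hence the $R$-group is trivial and $I(\pi,0)$ is irreducible.

The leading term of $C(s)M(s)$ at $0$ is thus a scalar. As this operator preserves Whittaker functionals, it tends to the identity. So $C(s)B_s$ is positive definite for $0<s<\frac12$. Now let $s\to\frac12$ and use $M(\frac12)\ne0$.
\end{proof}

\subsection{A restriction lemma}
The next lemma is also needed in Section \ref{s:three}, so we state it more generally. Let $\BG_1$ be split and reductive. Let $a$ be a cocharacter of its derived group that defines a maximal parabolic subgroup $M_1N_1$, and let $w$ invert $a$. Let $\BG_2$ be a split reductive subgroup containing $w$ and a maximal torus of $M_1$. It has a parabolic subgroup $M_2N_2$ defined by $a$; fix also a good maximal compact subgroup $K_2$. For almost all $k,k'\in K_2$ we have $k'k^{-1}\in N_2wmN_2$ for a unique $m=m(k,k')\in M_2$.

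Let $\varrho$ denote a half sum of positive roots. For a real dominant weight $\lambda=\sum\lambda_i\omega_i$ put $\|g\|_\lambda=\prod\|g\|_i^{\lambda_i}$, where $\|\cdot\|_i$ is the norm in the $i$-th fundamental representation, taken modulo the center. Define $\|m\|_{\lambda,M_1}$ in the same way, using the highest $a$-weight spaces.

\begin{lemma}\label{restrict}
Let $\Pi$ be an irreducible unitary representation of $\BG_1$. Let $j:\Pi\to\Sigma$ be a quotient of its unnormalized Jacquet module along $N_1$, and let $\beta$ be a sesquilinear form on $\Sigma$. Suppose that there is a real dominant weight $\lambda$ such that:
\begin{enumerate}
\item $|t|^{-2\langle\lambda,a\rangle}\langle\Pi(wa(t^2))v,v'\rangle\to\beta(jv,jv')$ as $t\to0$;
\item the matrix coefficients of $\Pi$ are $O(\|g\|_\lambda^{-1})$;
\item $\|m\|_{\lambda,M_1}\gg\|m\|_{\varrho_{\BG_2}-\lambda',M_2}$ on $M_2$, for a dominant weight $\lambda'$ of $\BG_2$ that is positive on the coroots of $N_2$.
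\end{enumerate}
Then for every locally constant $\Psi:K_2\to\Sigma$,
$$\int_{K_2\times K_2}\beta\big(\Sigma(w^{-1}mw)\Psi(k),\Psi(k')\big)\,dk\,dk'\ge0 .$$
\end{lemma}

\begin{proof}
Choose a linear section $i$ of $j$, and put $v_t=\int_{K_2}\Pi(k^{-1}wa(t))\,i\Psi(k)\,dk$. Then $\|v_t\|^2$ is the integral of $\langle\Pi(g_t)i\Psi(k),i\Psi(k')\rangle$, where
$$g_t=a(t)^{-1}w^{-1}k'k^{-1}wa(t)=\bar n_t\cdot wa(t^2)\cdot w^{-1}mw\cdot\bar n_t'.$$
Here $\bar n_t,\bar n_t'\in\bar N_2$ tend to $1$. By (1), the integrand times $|t|^{-2\langle\lambda,a\rangle}$ tends to the integrand in the lemma.

In a fundamental representation, the block of $g_t$ from the lowest to the highest $a$-weight space is that of $mwa(t^2)$. Hence $\|g_t\|_\lambda\gg|t|^{-2\langle\lambda,a\rangle}\|m\|_{\lambda,M_1}$. By (2), the rescaled integrand is $O(\|m\|_{\lambda,M_1}^{-1})$, uniformly in $t$. By (3), this is bounded by $\delta_{M_2N_2}^{-1/2}(m)$ times the spherical function of $M_2$ with parameter $\lambda'$. Its integral is a convergent Gindikin--Karpelevich integral. The lemma follows by dominated convergence.
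\end{proof}

\subsection{A representation of $F_4$}
The group $\PGSp_6$ acts unitarily on the $L^2$-space of the Lagrangian Grassmannian. By \cite{KR}, this representation is the sum of two irreducible pieces, which are the Weil representation coinvariants for the two quaternion algebras. Let $R$ be the nonspherical piece, attached to the division algebra. A nondegenerate ternary quadratic form is represented by that algebra exactly when it is anisotropic. So, on the big cell, $R$ consists of the functions whose Fourier transform is supported on the anisotropic ternary forms.

Put $\sigma_+=1$ and $\sigma_-=R|_{H_-}$. Let $I'$ be the space of smooth $\sigma_\pm$-valued functions on $\BG'$ with
$$\Psi(nmg)=|\theta(m)|^{d}\sigma_\pm(m)\Psi(g),\qquad d=1+\tfrac14\dim\Fn_1^0 .$$
Define $B'$ on $I'$ by the integral \eqref{form} over $M'\backslash\BG'$. For $\BG'=G_2,B_4,F_4$ we have $d=3,4,6$ and $\delta_{P'}=|\theta|^3,|\theta|^6,|\theta|^8$. In the notation of Lemma \ref{restrict}, and up to a positive constant,
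\begin{equation}\label{kernel}
B'(\Psi)=\iint\delta_{P'}(m)^{-1}|\theta(m)|^d\,\langle\sigma_\pm(m)\Psi(k),\Psi(k')\rangle\,dk\,dk'.
\end{equation}

\begin{prop}\label{small}
We have $\pm B'\ge0$ on $I'$.
\end{prop}

\begin{proof}
For $G_2$, \eqref{kernel} is $|\int\Psi(k)\,dk|^2$. For $B_4\subset F_4$ and for $F_4$ the kernel is $|\theta(m)|^{-2}R(m)$, and we apply Lemma \ref{restrict} with $\BG_1=F_4$.

Use Bourbaki's numbering, so that $\alpha_1,\alpha_2$ are long and $\theta=\omega_1$. The Iwahori--Hecke algebra has generators $T_0,\dots,T_4$ with $(T_i-q)(T_i+1)=0$. Let $T_1,T_2$ act on $\mathbb C^2$ by the irreducible unitary representation of the Hecke algebra of $S_3$, and put
$$T_0=T_2,\qquad T_3=T_4=q.$$
The braid relations hold. Let $\Pi$ be the corresponding irreducible representation of $F_4$.

Each exponent of $\Pi$ takes the value $-1$ on $\alpha_3^\vee$ and $\alpha_4^\vee$. On the Levi subgroup with simple roots $\alpha_1,\alpha_2$, our module is one of the two middle constituents of the principal series containing a character. Its two exponents are exchanged by $s_1$ or by $s_2$. The second case is impossible, since $s_2$ would change the value on $\alpha_3^\vee$. So the normalized exponents are
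$$\chi_1=-2\omega_1+\omega_2-\omega_3-\omega_4,\qquad\chi_2=2\omega_1-\omega_2-\omega_3-\omega_4 .$$
They are real, and $\Pi$ is unitary by \cite{BM}.

We have $\langle\chi_1,a\rangle=-4$ and $\langle\chi_2,a\rangle=-2$. So the unnormalized Jacquet module along the Heisenberg parabolic subgroup has two summands, on which $a(t)$ acts by $|t|^4$ and $|t|^6$. Call the first one $\Sigma$. Its only exponent on $\Sp_6$ is $(-1,0,1)$, and $T_2=-1$ on its Iwahori-fixed line. Hence $|\theta|^{-2}\Sigma$ embeds in the degenerate principal series above and is not spherical. Thus $\Sigma=|\theta|^2R$.

Since $w$ centralizes $\Sp_6$, Casselman's pairing and Schur's lemma give a constant $\eta\ne0$ with
$$\langle\Pi(wa(t))v,v'\rangle=\eta|t|^4\langle jv,jv'\rangle_R+O(|t|^6).$$
Take $v=v'$ Iwahori-fixed with $T_2v=-v$. Then $jv\ne0$, $T_0v=-v$, and $T_{a(\varpi)}$ acts on $v$ by a positive scalar. The element $wa(\varpi)$ represents $s_0$, and lengths add in $wa(\varpi^{n+1})=s_0a(\varpi)^n$. So the coefficient is negative at $t=\varpi^{n+1}$, and $\eta<0$.

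Take $\lambda=\omega_2+\omega_4$. Then $\langle\lambda,a\rangle=4$, which gives condition (1). Condition (2) follows from
$$\chi_1+\varrho-\lambda=\alpha_2+\alpha_3,\qquad\chi_2+\varrho-\lambda=2\alpha_1+\alpha_2+\alpha_3 .$$
For $\BG_2=F_4$, condition (3) holds with $\lambda'=\omega_1+\omega_3$. For $\BG_2=B_4$ it holds with $\lambda'=\theta$. Indeed, in the coordinates of $\Sp_6$ we have $\lambda=2\theta+(2,1,1)$, and $(2,1,1)$ is the half sum of positive roots of $\Sp_4\times\Sp_2$. The lemma gives $\eta B'\ge0$ in both cases.
\end{proof}

\subsection{From $\BG_\pm$ to $\BG$}\label{s:transfer}
Let $\CW$ be the symplectic space of dimension $6$. When $\BG_-=B_4$, write $\CW=\CW_4\oplus\CW_2$. Fix a Lagrangian $\CL$ in the open $H_-$-orbit, and let $A_0\subset H_-$ be its stabilizer. For the sign $+$, put $A_0=H_+$. In both cases $\sigma_\pm\subset L^2(A_0\backslash H_\pm)$. Put $A_\pm=A_0U_\pm$, so that $A_+=H$.

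\begin{prop}\label{transfer}
If $\pi$ is weakly contained in the unitary induction $\Ind_{H_\pm U_\pm}^G(\sigma_\pm\otimes\xi)$, then $\pm B\ge0$ on $I(\pi)$.
\end{prop}

\begin{proof}
We first check that $L^2(A_\pm\backslash G)$ is tempered. The group $A_\pm$ lies in a parabolic subgroup of $G$ whose Levi factor has type $3A_1$, $2A_1$ or $2A_2$, for $\BG'=G_2$, $B_4$ or $F_4$. In the last two cases we refine $LU$ by the Klingen cocharacter of $\Sp_4$ or the Siegel cocharacter of $\Sp_6$. Modulo the center, $A_\pm$ projects into a diagonal $\SL_2$, a diagonal $\SL_3$, or $\SL_3(F)\subset\SL_3(E)$ with $E/F$ quadratic. The corresponding $L^2$-spaces are tempered; see \cite{Beu} for the last one. Parabolic induction and Herz's majorization give the claim.

Let $\Psi$ be a section with values in the compact induction of $\sigma_\pm\otimes\xi$. View it as a $\sigma_\pm$-valued function on $\BG$ with compact support modulo $M'UN$. Then
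$$B(\Psi)=\int_{M'U\backslash\BG}\langle\Psi(wg),\Psi(g)\rangle\,dg.$$
This converges absolutely by the first paragraph. Put
$$\Psi'(g)=\int_{\BU\cap P\backslash\BU}\Psi(ug)\xi(u)^{-1}du=\int_{\BU\cap\bar N}\Psi(ug)\,du .$$
The integrand has compact support. To see this, let $P_1$ be the preimage of $LU$ in $P$, and let $H_{P_1}$ be its Iwasawa projection. On the support, $H_{P_1}(u)$ is bounded modulo the direction of $a$, so its pairing with $h$ is bounded. On the other hand, $u$ lies in the unipotent radical of another parabolic subgroup with the same Levi factor, generated by $\BU$ and the centralizer of $h$ in $N$. So $H_{P_1}(u)$ is a combination of the coroots of $\BU\cap\bar N$ with coefficients of one sign. These coroots pair positively with $h$. Hence $H_{P_1}(u)$ is bounded, and so is $u$.

A change of variables shows that $g'\mapsto\Psi'(g'g)$ belongs to $I'$. The map
$$U\backslash\BU\to(\BU\cap P\backslash\BU)\times(\BU\cap\bar P\backslash\BU)$$
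is an equivariant bijection. The element $w$ exchanges the two factors and fixes $\xi$. Fubini's theorem therefore gives
$$B(\Psi)=\int_{M'\BU\backslash\BG}\langle\Psi'(wg),\Psi'(g)\rangle\,dg=\int_{\BG'\BU\backslash\BG}B'\big(\Psi'(\,\cdot\,g)\big)\,dg .$$
Now apply Proposition \ref{small} and Lemma \ref{closed}.
\end{proof}

\begin{cor}\label{signcor}
If $\pi$ is tempered and distinguished, then $B\ge0$ on $I(\pi)$. The sign $\epsilon^\natural$ is well defined, and for almost every generic tempered $\pi$ it is the sign of $B$ on $I(\pi)$.
\end{cor}

\begin{proof}
For the first assertion we show that $\pi$ is weakly contained in $L^2(H\backslash G,\xi)$. Let $\ell\ne0$ be in $\Hom_H(\pi,\xi)$. The weak Cartan decomposition of the trilinear variety $H_+\backslash L$ gives $G=\bigcup_iHT_i^+\mathcal K$. Here $\mathcal K$ is compact, and the $T_i^+$ are the split chambers of finitely many Borel subgroups of $L$ in open position with respect to $H_+$.

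Since $\xi$ is generic, $\ell(\pi(t)v)$ vanishes unless $t\in T_i^+$ lies in a translate of the corresponding chamber of $G$. There it equals a smooth matrix coefficient, by the wavefront argument \cite[\S5.3]{SV}, so it is $O(\Xi(t))$. The volume of $H\backslash Ht\mathcal K$ is $O(\Xi(t)^{-2})$ up to logarithmic factors. Hence the integral of $|\ell(\pi(g)v)|^2$ over a logarithmic ball in $H\backslash G$ grows polynomially in the radius.

Fix $v\ne0$. Choose radii along which shells of bounded width carry a vanishing proportion of this integral. Normalize the truncated inner products at $v$. A subsequence of them converges to a nonzero invariant form on $\pi$, which proves the weak containment.

Irreducible tempered principal series are distinguished. So Proposition \ref{sign} gives $\kappa\,\omega_{\phi_0}(z)\,\epsilon(\frac12,\rho\circ\phi_0)=1$ for almost all $\phi_0$, and for all $\phi_0$ by continuity. The remaining assertions follow.
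\end{proof}

\section{The slices}\label{s:slices}

Let $A=A_0U$ be $A_+$, $A_-$, or a maximal unipotent subgroup of $G$. In the last case $A_0=1$ and $(e,h,f)$ is principal in $\Fg$. By \eqref{data}, $\dim A$ is always the number of positive roots of $G$. Let $S=f+\Fg^e$ be the Slodowy slice. Recall that $U\times S\to f+\Fu^\perp$ is an isomorphism.

Since $h$ is even, $\Fg^e\simeq\Lie(L)$ as an $H_\pm$-module. For the sign $+$ this is $\Fh_+\oplus\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ plus a trivial module. A point $X$ of $S_+=S\cap(f+\Fa^\perp)$ has first component zero, and we call the next two $X_1,X_2$. Let $\CA$ be the algebra of $2\times2$ matrices.

For the sign $-$ the module is $\Fh_-\oplus\mathfrak s$ plus a trivial module. Here $\mathfrak s$ consists of the traceless self-adjoint endomorphisms of $\CW$ for $F_4$, and of $\CW_4$ for $B_4$. We call these two components $X_1,X_2$. Let $\CA$ be the algebra of endomorphisms of $\CW$ preserving $\CL$, and also $\CW_4$ and $\CW_2$ for $B_4$. Put $S_-=S\cap(f+\Fa^\perp)$. Restricting $Y\in f+\Fa^\perp$ to $\Fh_-$ gives a ternary quadratic form
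$$Q_Y\in(\Fh_-/\Fa_0)^*=\Sym^2\CL .$$

We call $X\in S_\pm$ \emph{good} if only the scalars of $\CA$ commute with $X_1$ and $X_2$. When $A$ is maximal unipotent, we call every point of the Kostant section $S$ good.

\begin{lemma}\label{proper}
Let $X$ be good. If $g_i\in A$ and $Y_i\in\Fg$ satisfy $Y_i\to X$ and $g_iY_i\to X$, then $g_i\to1$. Moreover $X$ is regular, $\Fa\cap\Fg_X=0$, and $\ch$ is a submersion on $f+\Fa^\perp$ at $X$.
\end{lemma}

\begin{proof}
Write $g_i=l_iu_i$ with $l_i\in A_0$. Take an irreducible representation of the adjoint group with regular highest weight. After rescaling and passing to a subsequence, $g_i$ tends to an endomorphism $y\ne0$ commuting with $X$. Write $y=\sum_{k\ge0}y_k$ according to the $h$-degree. Then $y_0$ is the limit of the rescaled $l_i$, so it commutes with $e$ and $f$.

Suppose that $k>0$ is minimal with $y_k\ne0$. The component of degree $k-2$ of $[X,y]=0$ says that $[f,y_k]$ is a component of $-[X-f,y_0]$, which is killed by $\mathrm{ad}\,e$. So $[f,y_k]=0$, which is impossible in positive degree. Thus $y=y_0$, and $g_i$ and $l_i$ have the same limit in the wonderful compactification.

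The graphs of $\mathrm{Ad}\,g_i$ and $\mathrm{Ad}\,l_i$ then have the same limit in the Grassmannian of $\Fg\oplus\Fg$ \cite{DCP}. Hence there are $Z_i\to X$ with $l_iZ_i\to X$. Project to $\Fg^e$. It follows that any nonzero limit in $\CA$ of the rescaled $l_i$ commutes with $X_1$ and $X_2$, and so is a scalar. Therefore $l_i\to1$, and then $g_i\to1$.

In particular $\Fa\cap\Fg_X=0$. The space $[\Fa,X]$ is isotropic in $[\Fg,X]$, so its dimension forces $X$ to be regular. Finally $\Fa^\perp+[\Fg,X]=\Fg$ gives the submersion.
\end{proof}

\begin{lemma}\label{onto}
Every point of $\Fc(F)$ is the image of a good $X\in S_-(F)$ that is $G(F)$-conjugate into the Kostant section.
\end{lemma}

\begin{proof}
Let $p_i,q_i$ be a symplectic basis of $\CW$, with $\CW_2=\langle p_3,q_3\rangle$. Basis vectors not mentioned below are sent to zero. For $F_4$ take
$$\CL=\langle q_1,q_2,p_3\rangle,\qquad X_1:q_3\mapsto p_3,\qquad X_2:q_1\mapsto q_2\mapsto q_3,\ p_3\mapsto p_2\mapsto p_1 .$$
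For $B_4$ take
$$\CL=\langle q_1,p_2+p_3,q_2-q_3\rangle,\qquad X_1:q_2\mapsto p_2,\ q_3\mapsto p_3,\qquad X_2:q_1\mapsto q_2,\ p_2\mapsto p_1 .$$
With trivial component zero, this defines $X\in S_-$, with $Q_X=p_3^2$ or $(p_2+p_3)^2$.

The sum $X_1+X_2$ is regular nilpotent on $\CW$, or on each of $\CW_4$ and $\CW_2$. An element of $\CA$ commuting with it is a polynomial in it on each of these spaces. Applying it to the given basis of $\CL$ shows that it is a scalar. So $X$ is good.

A cocharacter of $H_-$ contracts $X$ to $f$, so $X$ is regular nilpotent. The center of $G$ is an induced torus, so the regular nilpotent elements form one $G(F)$-orbit. Hence nearby points of $S_-$ are good and conjugate into the Kostant section. By Lemma \ref{proper} their images cover a neighborhood of $0$. The dilations $X\mapsto t^2\mathrm{Ad}(h(t))X$ give the rest of $\Fc(F)$.
\end{proof}

Let $\Fc_+\subset\Fc(F)$ be the image of the good points of $S_+(F)$. It is open.

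\begin{prop}\label{brauer}
For almost every $Y\in f+\Fa_-^\perp$, the form $Q_Y$ is anisotropic if and only if $\ch(Y)\notin\Fc_+$.
\end{prop}

\begin{proof}
The quotient $S_+/\!\!/H_+$ is an affine space. Its coordinates are the trivial component and the Gram matrix of $X_1,X_2$. A point is good when $X_1$ and $X_2$ are linearly independent, and every nonzero Gram matrix comes from such a pair. So $S_+/\!\!/H_+\to\Fc$ is \'etale outside codimension three, hence everywhere. It commutes with contracting dilations, so it is an isomorphism. Thus $S_+\to\Fc$ is generically a $\PGL_2$-torsor. Let $\beta$ be its Brauer class. A general $c\in\Fc(F)$ lies in $\Fc_+$ exactly when $\beta(c)=0$.

For $X\in\Fg$, consider the quadratic form $q_X(x)=\langle[X,x],x\rangle$ on $\Fn_1$. We claim that, over any extension of $F$ and for general $X$, its Clifford invariant depends only on $\ch(X)$. Passing to a stable conjugate twists $q_X$ by a cocycle in a maximal torus $T$ of $G^{sc}$. So it suffices to lift $T\to\SO(q_X)$ to the spin group. This is possible if each root $\SL_2$ has an even number of two-dimensional constituents in $\Fn_1$. We may take the root in the group $L$ for the sign $+$. Then $\Fn_1^0$ contributes four, while $\Fn_1^{<0}$ and $\Fn_1^{>0}$ contribute equally. This proves the claim, and defines a Brauer class $\alpha$ on an open subset of $\Fc$.

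For either sign, let $X\in f+\Fa^\perp$. Restrict $q_X$ to $V=\Fn_1'\oplus\Fn_1^{>0}$. Since $f$ centralizes $\Fn_1'$, the radical contains $\Fn_1^{>0}$. The form on $\Fn_1'$ depends only on the restriction of $X$ to $\Fh_\pm$.

For the sign $+$ this restriction is zero. So $V$ is totally isotropic of half the dimension, and $\alpha$ vanishes in the function field of $S_+$. By Witt's theorem on function fields of conics, $\alpha$ is $0$ or $\beta$.

For the sign $-$, suppose that $Q=Q_X$ and $q_X$ are nondegenerate. Write the $14$-dimensional module of $\Sp_6$ as $F\oplus J\oplus J^*\oplus F$, with $J$ the symmetric $3\times3$ matrices. Up to a scalar, $Q$ defines on it the form
$$(u,x,y,u')\mapsto\mathrm{tr}(Qx^\#)-u\,\mathrm{tr}(Qy),$$
where $x^\#$ is the adjugate. Its radical has dimension $6$. Diagonalizing $Q$ shows that its Witt class is $-(Q\perp\langle\det Q\rangle)$.

This radical meets $\Fn_1'$ in dimension at least $\dim\Fn_1'-8$. By \eqref{data}, the radical of $q_X|_V$ then has dimension at least the codimension of $V$. So equality holds, and $q_X$ is Witt equivalent to a multiple of $Q\perp\langle\det Q\rangle$. Hence $\alpha(\ch X)\ne0$ exactly when $Q$ is anisotropic. In particular $\alpha\ne0$, and so $\alpha=\beta$.
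\end{proof}

\section{The Plancherel measure of the two signs}\label{s:count}

\subsection{Test vectors}
Let $X$ be a good point for $A$. We call a lattice $\Lambda\subset\Fg$ \emph{adapted} if $d\,\ch_X(\Lambda)$ is a scalar multiple of $\Fo^{\mathrm{rk}\,G}$ and
\begin{equation}\label{adapted}
\Lambda=\Lambda\cap[\Fg,X]+\Lambda\cap\Fa^\perp .
\end{equation}
To find one, add a lattice of $[\Fg,X]$ to a suitable very small lattice in a complement. This works for two groups $A$ at once.

We replace $\Lambda$ by $\varpi^j\Lambda$ with $j$ large, and then take $n$ even and large in terms of $j$. Put
$$\CO=X+\Lambda,\qquad\CB=\ch(\CO),\qquad K=\exp(\varpi^n\Lambda^\perp),\qquad\psi_X(\exp x)=\psi(\varpi^{-n}(X,x)).$$
Then $\psi_X$ is a character of $K$. By the implicit function theorem, $\CB$ is a ball, and $\ch$ sends the Haar measures of $\CO$ and of $\CO\cap(f+\Fa^\perp)$ to Haar measures on $\CB$. Put
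$$N(\pi)=q^{nb}\,\vol(\CB)\,\vol(K)\dim\pi^{(K,\psi_X)} .$$
This number does not involve $A$.

Let $\xi_n$ be the character of $A$ obtained from $\xi$ on replacing $f$ by $\varpi^{-n}f$. It is conjugate to $\xi$ under $h(\varpi^{n/2})$. Let $v$ be the unit vector of $L^2(A\backslash G,\xi_n)$ that is supported on $AK$ and proportional to $\psi_X$ on $K$.

\begin{lemma}\label{micro}
The number $N(\pi)$ is an integer. For almost every $\pi$ it is at most the multiplicity of $\pi$ in $L^2(A\backslash G,\xi_n)$. The spectral measure of $v$ is $N(\pi)\,d\mu(\pi)/(q^{nb}\vol\,\CB)$.
\end{lemma}

\begin{proof}
By Lemma \ref{proper}, an element $g\in A$ with $g\CO\cap\CO\ne\emptyset$ is so close to $1$ that it preserves $\Lambda$. So these elements form the group $\exp\Fa_\Lambda$, where $\Fa_\Lambda=\{x\in\Fa:[x,X]\in\Lambda\}$. Put $K'=\exp(\Fa_\Lambda)K$. The characters $\xi_n$ and $\psi_X$ combine to a character $\psi'$ of $K'$, under which $v$ transforms.

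The matrix coefficient of $v$ is supported on $KAK$. If it is nonzero at $g\in A$, then $g$ intertwines $\psi_X$. This means $X-gX\in\Lambda+g\Lambda$, that is, $g\CO\cap\CO\ne\emptyset$. So the coefficient is $\psi'1_{K'}$, and $v$ generates a copy of $\Ind_{K'}^G\psi'$. By the Plancherel formula its spectral measure is $\vol(K')\dim\pi^{(K',\psi')}d\mu(\pi)$. It remains to prove
\begin{equation}\label{two}
\dim\pi^{(K,\psi_X)}=[K':K]\dim\pi^{(K',\psi')},\qquad\vol(K')^{-1}=q^{nb}\vol\,\CB .
\end{equation}

For the first identity, it suffices to show that $\exp x$ has trace zero on $\pi^{(K,\psi_X)}$ when $x\in\Fa_\Lambda$ and $x\notin\varpi^n\Lambda^\perp$. The constants below do not depend on $j$ or $n$. By \eqref{adapted}, $|(x,\cdot)|$ attains its maximum over $\Lambda$ on $\Lambda\cap[\Fg,X]$. Rescaling a maximizer, we find $y\in\Fg$ with
$$[y,X]\in\Lambda,\qquad\psi(\varpi^{-n}(X,[y,x]))\ne1,\qquad|x||y|\ll q^{-n},\qquad|x|,|y|\ll q^{-j}.$$
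Then $\exp y$ normalizes $(K,\psi_X)$. Its commutator with $\exp x$ is $\exp([y,x]+O(q^{-n-j}))$. This lies in $K$, and $\psi_X$ is not $1$ on it. So the trace vanishes.

For the second identity, note that $[\Fa,X]$ is Lagrangian in $[\Fg,X]$, with quotient $\Fa^*$. By \eqref{adapted}, the image of $\Lambda\cap[\Fg,X]$ in $\Fa^*$ is dual to $\Fa\cap\Lambda^\perp$. So the Liouville volume of $\Lambda\cap[\Fg,X]$ is $\vol(\Fa_\Lambda)/\vol(\Fa\cap\Lambda^\perp)$. This gives
$$[K':K]=q^{n\dim A}\,\vol(\Lambda)/\vol(\CB).$$
Since $\vol(K)^{-1}=q^{n\dim G}\vol(\Lambda)$, we obtain \eqref{two}.
\end{proof}

\subsection{The proof of Proposition \ref{count}}
We prove three inequalities for large even $r$:
\begin{equation}\label{three}
\begin{gathered}
\nu(\Phi_r)\le q^{rb}\vol\,\Omega,\\
\nu(\Phi_r^+)\ge q^{rb}\vol(\Omega\cap\Fc_+),\qquad\nu(\Phi_r^-)\ge q^{rb}\vol(\Omega\smallsetminus\Fc_+).
\end{gathered}
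\end{equation}

\emph{The first inequality.} Let $A$ be maximal unipotent and $X=f$. Fix $\Lambda$, and let $n$ tend to infinity. If $\pi$ is generic, its regular germ is nonzero (\cite{MW}, \cite{Va}). So the local character expansion gives $N(\pi)\ge1$ for large $n$. By Proposition \ref{bkv}, for large $n$,
$$\int_{\mathrm{depth}\le r}N(\pi)\,d\mu(\pi)=q^{nb}\vol(\CB)\,\frac{\vol(\CO\cap\ch^{-1}(\varpi^{n-r}\cdot\Omega))}{\vol\,\CO}=q^{rb}\vol\,\Omega .$$
Now use Fatou's lemma and Lemma \ref{packets}.

\emph{Coverings.} Let $\Omega'\subset\Omega$ be compact and open, and suppose that each of its points has a good preimage $X$. Choose the lattices so small that $\CB\subset\Omega'$ and $\CO\subset(\Fg_{x,0+})^\perp$ for some $x$. Balls are nested or disjoint, so finitely many of the $\CB$ partition $\Omega'$. Take $n=r$ large. Then $\psi_X$ is trivial on $\exp\Fg_{x,r+}\subset K$, so $N(\pi)\ne0$ forces $\pi$ to have depth at most $r$. Moreover, the functions $N$ for different balls have disjoint supports. Otherwise their characters would intertwine, and one set $\CO$ would meet a conjugate of the other.

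\emph{The second inequality.} Apply this with $A=A_+$ and $\Omega'\subset\Omega\cap\Fc_+$. Lemma \ref{micro} gives $N(\pi)\le m(\pi)$ almost everywhere, and $\int N\,d\mu=q^{rb}\vol\,\CB$. Hence
$$\nu(\Phi_r^+)=\int_{\mathrm{depth}\le r}m(\pi)\,d\mu(\pi)\ge q^{rb}\vol\,\Omega'$$
once $r$ is large in terms of $\Omega'$.

We claim that $q^{-rb}\nu(\Phi_r^+)$ is independent of $r$ for large $r$. The function $\Theta_r=\int_{\Phi_r}\Theta_\phi\,d\nu(\phi)$ represents $E_r$. On compact elements it is a finite combination of characters, because unramified twists do not change the values there. So $\nu(\Phi_r^+)=m_{geom}(\Theta_r)$ by \eqref{mgeom}. By Proposition \ref{bkv}, $\Theta_r$ is supported in the image of the exponential map, and
$$\Theta_{r+1}(\exp\varpi Y)=q^{\dim G}\,\Theta_r(\exp Y).$$
So $(D^G)^{1/2}\Theta_r$ scales by $q^b$. The same holds for its limits $c_{\Theta_r}(1)$ and $D^G(t)^{1/2}c_{\Theta_r}(t)$ \cite[Proposition 2.1]{WZ}. The measure $D^{H_+}(t)^{-1/2}dt$ is invariant under dilation near $1$. This proves the claim. Letting $\Omega'$ exhaust $\Omega\cap\Fc_+$ gives the inequality.

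\emph{The third inequality.} Take $A=A_-$ and $\Omega'=\Omega$, using Lemma \ref{onto}. Choose each $\Lambda$ to be adapted also to a conjugate of the maximal unipotent subgroup. By Lemma \ref{micro} and uniqueness of Whittaker models, $N(\pi)\le1$ for almost every $\pi$, with equality only for generic $\pi$.

Regard $v$ as a function on $G$ with values in $L^2(A_0\backslash H_-)$, which is the $L^2$-space of the Lagrangian Grassmannian. Let $v^-$ be its pointwise projection to $R$. The function $v$ is supported on $H_-UK$ and is equivariant on both sides. So $\|v^-\|^2$ is the proportion of $\|v(1)\|^2$ that lies in $R$.

Identify the big cell around $\CL$ with $(\Fh_-+\Fu)/\Fa$. For large $n$ the quadratic terms in the Campbell--Hausdorff formula do not contribute. So $v(1)$ is a multiple of $\psi(\varpi^{-n}Q_X(\cdot))$ times the characteristic function of the image of $\varpi^n\Lambda^\perp\cap(\Fh_-+\Fu)$. Up to scaling, its Fourier transform is the characteristic function of
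$$\{Q_Y:Y\in\CO\cap(f+\Fa^\perp)\}.$$
Thus $\|v^-\|^2$ is the proportion of these $Y$ for which $Q_Y$ is anisotropic. By Proposition \ref{brauer} it equals $\vol(\CB\smallsetminus\Fc_+)/\vol\,\CB$.

The spectral measure of $v^-$ is bounded by that of $v$. By Proposition \ref{transfer} it is concentrated where $B\le0$. Hence
$$\mu\{\pi:N(\pi)=1,\ B\le0\text{ on }I(\pi)\}\ge q^{rb}\vol(\CB\smallsetminus\Fc_+).$$
Summing over the balls completes the proof of \eqref{three}, and of Proposition \ref{count}.\qed

\section{The models other than $(\GSp_6\times\GSp_4,(\GSp_4\times\GSp_2)^0)$}\label{s:nine}

\subsection{The endoscopic relation}
The following is a uniform version of the endoscopic computations in \cite{WZ}.

\begin{prop}\label{endo}
Let $\BG$ be split, and assume Theorem \ref{heis} for the split models with smaller $\dim\rho$. If $|\Pi_\phi(G)|>1$, then $\delta(\phi)=\epsilon^\natural(\phi)$.
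\end{prop}

\begin{proof}
Choose a noncentral semisimple element $s\in\hat G$ centralizing $\phi$. Its centralizer is connected, because $G$ has connected center. So $\phi$ comes from a parameter $\phi'$ of a split endoscopic group $G'$.

Let $\rho_\pm$ be the $\pm1$-eigenspaces of $s$ in $\rho$. Consider the roots of $\hat\BG$ that are trivial on $s$, or on $s\,\theta(-1)$. They form a subsystem whose component containing the highest root has Heisenberg module $\rho_+$, or $\rho_-$. If this component has type $A$, put $\delta_\pm=1$. Otherwise it has a type in Table 2 with smaller $\rho$. Then $\phi'$ gives a packet for that model, up to central isogeny, and we let $\delta_\pm$ be its sign $\delta$.

Apart from the pieces of the second kind, $\rho\circ\phi'$ is a sum of dual pairs. Their root numbers depend only on the central character of $\phi'$. Choosing $\phi_0$ on $G'$ and using the hypothesis, we get $\epsilon^\natural(\phi)=\delta_+\delta_-$.

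Call $x=(\lambda,\{\beta_1,\beta_2,\beta_3\})$ a \emph{flag} if $\lambda$ is a weight of $\rho$ and the $\beta_i$ are orthogonal coroots of $G$ with sum $2\lambda$. Since $\lambda$ is minuscule, the Weyl group $W$ is transitive on flags \cite{RRS}. Let $T\subset H_+$ be an elliptic torus split by $E$. Twisting the split torus along $E$ by $s_{\beta_1}s_{\beta_2}s_{\beta_3}$ gives a torus $T_x$ in a Levi subgroup $L_x$ of type $3A_1$, and $\lambda$ embeds $T$ in $T_x$. Let $\ell_x(\Theta,t)$ be the limit of $(D^G)^{1/2}\Theta$ along $T_x$ at $\lambda(t)$. By \cite[Proposition 2.1]{WZ},
$$D^G(t)^{1/2}c_\Theta(t)=|W_x|^{-1}\ell_x(\Theta,t),$$
where $W_x$ is the stabilizer of $x$.

Let $\Theta$ be the transfer of $\Theta_{\phi'}$, and let $W'$ be the Weyl group of $G'$. The classes of $G'$ above a general element of $T_x$ are indexed by the $y\in W'\backslash W$ such that all the $y\beta_i$ are coroots of $G'$. For these, $L_{yx}$ is a common Levi subgroup of $G$ and $G'$, so the transfer factor is $1$. Hence
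$$D^G(t)^{1/2}c_\Theta(t)=|W'|^{-1}\sum_{x'}\ell_{x'}(\Theta_{\phi'},t),$$
where $x'$ runs over the flags whose coroots lie in $G'$. These flags form one $W'$-orbit for each $\rho_\pm$ of the second kind. Also $c_\Theta(1)=1$. Therefore
$$\sum_{\pi\in\Pi_\phi(G)}\mathrm{tr}\,\chi_\pi(s)\,m(\pi)=1+\frac{\delta_+-1}2+\frac{\delta_--1}2 .$$
The left side is nonzero exactly when $\delta(\phi)=1$. So $\delta(\phi)=\delta_+\delta_-$.
\end{proof}

\subsection{The proof of Theorem \ref{heis}}
We argue by induction on $\dim\rho$. The theorem holds when $|\Pi_\phi(G)|>1$. For split groups this is Proposition \ref{endo}. For ${}^2D_5$ it is \cite[Lemma 5.5]{WZ}. For ${}^2E_6$ it is \cite[Theorem 1.10]{WZ} together with the case ${}^2D_5$. (For Models 8 and 9, the latter theorem can also replace Proposition \ref{endo}.) By Corollary \ref{signcor}, such packets meet $\Phi_r^+\cap\Phi_r^-$ in a null set.

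If $\Pi_\phi(G)=\{\pi\}$ and $\delta(\phi)=1$, then $B\ge0$ on $I(\pi)$ by the same corollary. Since $B\ne0$, we have $\phi\notin\Phi_r^-$.

Thus $\Phi_r^+\cap\Phi_r^-$ is null. By Proposition \ref{count}, these two sets partition $\Phi_r$ up to a null set. So $\delta=\epsilon^\natural$ almost everywhere on $\Phi_r$, for all large even $r$. Every family has positive measure, and both signs are constant on it. Hence they agree everywhere.\qed

\subsection{The proof of Theorems \ref{main} and \ref{main2} for these models}
For Models 1, 4, 5, 8, 9 and 10, the sign in Conjecture \ref{weak} is $\epsilon(\frac12,\rho\circ\phi)$ times a function of the central character, and it is $1$ on principal series. So it is $\epsilon^\natural(\phi)$. The same is true of the sign in \cite[Conjecture 5.6]{WZ}.

Theorem \ref{heis} therefore proves Conjecture \ref{weak} for Models 4, 5, 8, 9 and 10. It gives Model 1 because the two geometric multiplicities agree \cite[\S4.2]{WZ}. It gives Model 2 through \cite[Lemma 5.5(1)]{WZ} and the identities that open \cite[\S5.3]{WZ}. Models 6 and 7 follow from Models 9 and 8 by theta lifting (\cite[Remark 1.17]{WZ}, \cite{GZ}).

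Conjecture \ref{full} for Models 1, 2 and 4--9 now follows from \cite[Corollary 1.13]{WZ}.

For $E_7$, insert Theorem \ref{heis} in the identities of \cite[Proposition 8.6]{WZ}, as in \cite[\S8.4]{WZ}. The character of the distinguished member takes at $s'$ the value of the root number of the $(-1)$-eigenspace, normalized by a principal series of $G'$. On a principal series induced from $\chi$, that root number is $\chi(\lambda(-1))$, where $\lambda$ is the sum of one weight from each opposite pair. For the modules of dimension $56$, $32$, $24$ and $20$ that occur, $\lambda$ is divisible by $2$. For the $12$-dimensional modules in type $A_3\times A_3\times A_1$ we may take $\lambda=3\alpha^\vee$. This gives the factor in Theorem \ref{main2}.

\begin{rmk}
The factor is necessary. A general principal series parameter has trivial component group. Its centralizer contains an element $s'$ of type $A_3\times A_3\times A_1$, at which the uncorrected value $\chi(\alpha^\vee(-1))$ can be $-1$.
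\end{rmk}

\section{The model $(\GSp_6\times\GSp_4,(\GSp_4\times\GSp_2)^0)$}\label{s:three}

\subsection{A Gan--Gross--Prasad model}
Let $G_n$ be the split group $\GSpin_n$. Fix a discrete series $\pi_2$ of $G_5=\GSp_4$ that is alone in its packet, and let $\omega$ be its central character. Its four-dimensional parameter is irreducible. It defines a discrete series $\tau\simeq\tau^\vee\otimes\omega$ of $\GL_4$.

Let $\Pi$ be a tempered packet of $G_8$ on which the central $\GL_1$ acts by $\omega$. Put $\delta(\Pi)=2m-1$, where $m$ is the total multiplicity of $\Pi^\vee\otimes\pi_2$ for the model $(G_8\times G_5,G_5\ltimes U)$.

\begin{prop}\label{ggp}
For almost every such $\Pi$ whose members are all generic for some Whittaker datum, $\delta(\Pi)=\epsilon(\frac12,\tau\times\Pi^\vee)$.
\end{prop}

\begin{proof}
\emph{Step 1.} The representation $\tau\rtimes\omega$ of $G_9$ is a sum $I^+\oplus I^-$. By (H1), $\Theta_{I^+}-\Theta_{I^-}$ is the transfer of $\Theta_{\pi_2}\otimes\Theta_{\pi_2}$ from $(G_5\times G_5)/\GL_1$. We claim that, for the model $(G_9\times G_8,G_8)$,
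\begin{equation}\label{wald}
m(I^+\otimes\Pi^\vee)-m(I^-\otimes\Pi^\vee)=\delta(\Pi).
\end{equation}

For split special orthogonal groups, Waldspurger \cite[\S3.3]{Wal} defines a pairing $\mathcal S$ of stable quasi-characters with the following property. Let $\Theta$, on the odd group, be the transfer of $\Theta_1\otimes\Theta_2$, and let $\Theta'$ be stable on the even group. Then
$$2m_{geom}(\Theta,\Theta')=\mathcal S(\Theta_1,\Theta')\,c_{\Theta_2}(1)+\mathcal S(\Theta_2,\Theta')\,c_{\Theta_1}(1).$$
This identity passes to $\GSpin$ groups as follows. An element of $\SO_n$ without the eigenvalue $-1$ has a unique lift to $G_n$ whose scalar part in the Clifford algebra is $1$. This section is compatible with stable conjugacy, with the inclusions of groups, and with the endoscopic correspondence. Transfer factors are pulled back from $\SO_n$.

Pull the characters back along the section, and cut them off to the set where every eigenvalue has distance at least $\varepsilon$ from $-1$. We get quasi-characters satisfying the same transfer relations. Apply the identity and let $\varepsilon\to0$. The integrals converge absolutely, and the elements with eigenvalue $-1$ have measure zero in them, so the identity passes to the limit.

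For trivial endoscopy it gives $\mathcal S(\Theta_{\pi_2},\Theta_{\Pi^\vee})=\delta(\Pi)$. It then gives \eqref{wald}.

The sum of the two multiplicities in \eqref{wald} is $1$, because the germs of $\tau\rtimes\omega$ contribute only at the identity. So there is exactly one distinguished pair, and it is $I^{\delta(\Pi)}\otimes\pi^\vee$ for some $\pi\in\Pi$. By \cite[Theorem 6.4.1]{SV}, the integral of matrix coefficients over $G_8/\GL_1$ is nonzero for this pair. Hence $\pi$ is weakly contained in the restriction of $I^{\delta(\Pi)}$ to $G_8$.

\emph{Step 2.} Let $n=8$ or $9$. Consider the parabolic subgroup of $G_{n+8}$ with Levi factor $\GL_4\times G_n$. Its Weyl element has a representative $w$ in the spin group of the four hyperbolic planes. This $w$ centralizes $G_n$, and we use the same one for both values of $n$. Fix a unitary isomorphism $\tau^\vee\otimes\omega\simeq\tau$. After scaling it, \eqref{form} defines Hermitian forms $B_s^\sigma$ on $\tau|\det|^s\rtimes\sigma$, for all tempered $\sigma$ on which $\GL_1$ acts by $\omega$. We claim that $B_1^{I^+}$ and $B_1^{I^-}$ are semidefinite of opposite signs.

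Let $u$ be the Speh quotient of $\tau|\det|^{1/2}\times\tau|\det|^{-1/2}$. We first show that $u|\det|^t\rtimes\omega$ is irreducible for $0\le t<\frac12$. Write $\tau$ as the generalized Steinberg representation of length $k$ on a supercuspidal $\tau_0$. By \cite{Sh} and (H2), $\tau_0|\det|^x\rtimes\omega$ reduces at $x=0$ if $k$ is odd, and at $x=\pm\frac12$ if $k$ is even. The exponents of $u|\det|^t$ lie in $t+\frac k2+\mathbb Z$, so they avoid these points. Also $\tau|\det|^{1/2+t}\times\tau|\det|^{1/2-t}$ is irreducible. For odd special orthogonal groups these two facts give irreducibility, by the criterion of \cite{LT} for ladder representations. The same conclusion holds for $\GSpin$. Indeed, the equivalences of \cite{So} respect parabolic induction, and the two graded Hecke algebras have the same root system and parameters. Their $R$-groups agree and have order at most two, so no cocycle occurs.

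Thus these representations form a complementary series and are unitary. The long intertwining operator of $\tau|\det|^{t+1/2}\times\tau|\det|^{t-1/2}\rtimes\omega$ factors through them. For $t$ just below $\frac12$, its form is therefore a scalar multiple of a positive semidefinite form. At $t=\frac12$ this operator is holomorphic. There it is the product of the operator defining $B_1$ and the operator of $\tau\rtimes\omega$, which acts on $I^+$ and $I^-$ by opposite nonzero scalars. Passing to the limit proves the claim. Say that $B_1^{I^\pm}$ has sign $\pm c$.

\emph{Step 3.} Let $\sigma=I^\pm$. By Step 2, the Langlands quotient of $\tau|\det|\rtimes\sigma$ is unitary. We apply Lemma \ref{restrict} to it, with $\BG_1=G_{17}$ and
$$\lambda=\varrho_{\BG_1}-\det-\varepsilon\varrho_{M_1}=5\det+(1-\varepsilon)\varrho_{M_1}.$$
This weight is dominant for small $\varepsilon>0$. Let $\Sigma$ be the leading part of the Jacquet module, which is a twist of $\tau\otimes\sigma$. Casselman's pairing gives (1), with $\beta$ a nonzero multiple of the form used to define $B_s^\sigma$. Matrix coefficients are bounded by the spherical function with the strictly dominant parameter $\det+\varepsilon\varrho_{M_1}$, which gives (2).

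Condition (3) is clear for $\BG_2=G_{17}$. For $\BG_2=G_{16}$ it holds with $\lambda'=\frac12\det+\varepsilon\varrho_{M_2}$, because then $\varrho_{\BG_2}-\lambda'=5\det+(1-\varepsilon)\varrho_{M_2}$. Up to one common factor and positive constants, the two integrals of the lemma are $B_1^\sigma$ and $B_{1/2}^{\sigma|G_8}$. So the second form also has sign $\pm c$. By Step 1 and the argument of Lemma \ref{closed}, the form $B_{1/2}^\pi$ has sign $c\,\delta(\Pi)$.

\emph{Step 4.} The proof of Proposition \ref{sign} applies to $B_{1/2}^\pi$. The factor $\gamma(2s,1,\psi)$ is replaced by $\gamma(2s,\tau,\wedge^2\otimes\omega^{-1},\psi)$, which also vanishes at $0$ and has constant argument on $(0,\frac12)$. So for almost every $\Pi$ as in the statement,
$$c\,\delta(\Pi)=\kappa\,\omega_\pi(z)\,\epsilon(\tfrac12,\tau\times\Pi^\vee).$$
Here $\kappa$ and $z$ depend only on $\tau$, $\omega$ and the Whittaker datum. For an irreducible principal series both $\delta$ and the root number are $1$. Taking one with the central character of $\pi$ gives $\kappa\,\omega_\pi(z)=c$.
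\end{proof}

\subsection{The proof of Theorems \ref{main} and \ref{main2} for this model}
Let $\pi_2$ be as above. Let $\pi_1$ be a tempered representation of $\GSp_6$ with central character $\omega^{-1}$ that is alone in its packet. Assume that it is either discrete, or induced from a general unramified twist of a discrete series of the Levi subgroup $\GL_2\times\GL_2$.

Its seven-dimensional parameter does not contain the trivial representation. In the discrete case this is because the parameter would otherwise come from $\GSO_6$. The full theta lift $\Theta(\pi_1)$ to $\GSO_8$ is irreducible and tempered \cite[Appendix C]{GI}. It is alone in its packet, because the centralizer of its parameter must preserve the unique fixed line. It is discrete when $\pi_1$ is, and otherwise it runs through almost all of a family.

Let $U$ be the Siegel unipotent radical of $\GSO_8$, and let $\xi$ be a nondegenerate character, whose stabilizer is $\GSp_4$. In the Schr\"odinger model, the $(U,\xi)$-coinvariants of the Weil representation are the test functions on the symplectic embeddings $\CW_4\to\CW$. With similitudes, this is the compact induction from $(\GSp_4\times\GSp_2)^0$. Hence
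$$\Hom_{\GSp_4\ltimes U}(\Theta(\pi_1)\otimes\pi_2,\xi)\simeq\Hom_{(\GSp_4\times\GSp_2)^0}(\pi_1\otimes\pi_2,1).$$
A half-spin isogeny $G_8\to\GSO_8$ identifies the Bessel subgroup $G_5\ltimes U$ with $\GSp_4\ltimes U$. The pullback of $\Theta(\pi_1)$ is the sum of the members of a packet $\Pi^\vee$. These members are all generic, and the standard parameter of the packet is $\Spin_7\circ\phi_{\pi_1}$. Proposition \ref{ggp} therefore proves Conjecture \ref{weak} for $\pi_1\otimes\pi_2$.

When $\pi_1$ is discrete, this settles the discrete packets of Model 3 with one element. When $\pi_1$ is induced, \cite[Proposition 7.2 and \S7.3]{WZ} turns it into the weak conjecture for the discrete packets with one element of the smaller model $(\GSp_4\times\GL_2\times\GL_2,(\GL_2\times\GL_2)^0)$. The other packets of that model are covered by \cite[Remark 7.5]{WZ}. The second smaller model is Model 7, which was treated in Section \ref{s:nine}. So \cite[Theorem 1.10 and Proposition 1.7]{WZ} give both conjectures for every tempered packet of Model 3. This completes the proof of Theorems \ref{main} and \ref{main2}.\qed

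\end{document}
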